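# Sharp relations between resourcefulness and indivisibility in quantum channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A step of an open quantum dynamics can be assessed by how strongly it violates divisibility, or by how far it lies from the free operations of a resource theory. Ghosh, Pal, and Sen related the two through inequalities containing additive constants. We obtain two-sided relations without such constants, taking non-Markovianity as the resource in the upper bounds, and determine their dependence on the dimension $d$. The distance from positive maps is at most $(d-1)/2$ times the relative backflow of information, and this coefficient is optimal for every $d$. No dimension-independent bound of any form exists. There are invertible dynamics whose total backflow is arbitrarily small, even with an ancilla of any fixed size, but which contain a step at nearly maximal distance from all positive maps. For complete positivity, we find the exact largest distance from the set of channels at every value of CP-indivisibility and in every dimension. The Jaynes-Cummings model attains it during each revival.

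## I. Introduction

Memory in the evolution of an open quantum system is commonly identified with a failure of divisibility [1–3]. The map connecting two intermediate times may fail to be completely positive (CP), or even positive (P). The first failure is quantified by the Rivas-Huelga-Plenio (RHP) measure [4]. The second is detected by a backflow of information, as in the Breuer-Laine-Piilo (BLP) measure [5]. For invertible dynamics, P-divisibility is equivalent to the absence of backflow, provided that states with unequal prior probabilities are allowed [6]. Ancillas extend this equivalence to $k$-positivity [7]. For noninvertible dynamics, further conditions are needed [8].

Resource theories [9] suggest a different quantifier, the distance of a map from the free operations. Ghosh, Pal, and Sen [10] introduced two such distances for a finite time interval and compared them with measures of P- and CP-indivisibility. Both of their inequalities contain an additive constant, so neither forces one quantity to be small when the other is. For non-Markovianity, the RHP rate is known to be a lower bound on the trace-distance measure [11], and witnesses supply further lower bounds [12]. Robustness and diamond-norm quantifiers have also been studied [13–16]. In particular, a result of Regula, Takagi, and Gu [15] implies an upper bound on the distance from channels, in terms of the backflow seen with an ancilla as large as the system.

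Here we ask how far from the free operations a weakly indivisible step can be, and give three answers. First, we find the optimal coefficient in the bound on the distance from positive maps by the backflow. Second, we show that the equivalence between P-divisibility and absence of backflow has no approximate version that is uniform in the dimension, even with an ancilla of any fixed size. Third, we find the optimal upper bound on the distance from channels as a function of CP-indivisibility. To our knowledge, none of these was known.

Section II defines the measures. Section III derives the results, which are Eqs. (10), (13), and (24). Section IV evaluates the measures in the Jaynes-Cummings model, and Section V concludes.

## II. Preliminaries

The system has dimension $d\ge2$, and its dynamics is a family of channels $\Lambda(t,0)$. We assume that $\Lambda(t,0)$ is invertible, and denote the step from $t$ to $t+\tau$ by
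$$\Phi=\Lambda(t+\tau,t)=\Lambda(t+\tau,0)\,\Lambda(t,0)^{-1}.$$
It preserves trace and Hermiticity, but need not be positive. The measures below depend only on the channels at times $t$ and $t+\tau$. Any such pair belongs to a continuous dynamics, by linear interpolation.

For Hermitian $X$, let $X=X_+-X_-$ be the decomposition into positive and negative parts. We have $\mathrm{Tr}X_+=\max_{0\le P\le I}\mathrm{Tr}\,PX$, so $\mathrm{Tr}X_+$ is monotone in $X$ and cannot increase under a partial trace. The trace distance $D[X\|Y]=\frac12\|X-Y\|_1$ equals $\mathrm{Tr}(X-Y)_+$ when the traces of $X$ and $Y$ agree. It cannot increase under positive trace-preserving maps. The Choi matrix of a map $\Psi$ is $J_\Psi=(\Psi\otimes\mathrm{id})|\phi^+\rangle\langle\phi^+|$, where $|\phi^+\rangle=d^{-1/2}\sum_i|ii\rangle$.

The measures of indivisibility in Ref. [10] are
$$\text{P-I}=\max_{\rho_1,\rho_2}\Big\{D[\Lambda(t+\tau,0)\rho_1\|\Lambda(t+\tau,0)\rho_2]-D[\Lambda(t,0)\rho_1\|\Lambda(t,0)\rho_2]\Big\},\tag{1}$$
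$$\text{CP-I}=\|J_\Phi\|_1-1.\tag{2}$$
For a closed set $\mathcal F$ of free operations, the measures of resourcefulness are
$$\mathrm{NM}_1=\max_\rho\min_{\Psi\in\mathcal F}D[\Lambda(t+\tau,0)\rho\|\Psi\Lambda(t,0)\rho],\qquad \mathrm{NM}_2=\min_{\Psi\in\mathcal F}D[J_\Phi\|J_\Psi].\tag{3}$$
The relations obtained there are
$$\text{P-I}\le2\,\mathrm{NM}_1+d_{\mathcal F},\qquad \mathrm{NM}_2\le\tfrac12\text{CP-I}+1,\tag{4}$$
where $d_{\mathcal F}$ is the diameter of the free set.

We take free operations to be positive trace-preserving maps when discussing P-indivisibility, and channels when discussing CP-indivisibility. When the resource is non-Markovianity, $\mathcal F$ consists of *all* maps of the respective kind. A step is then free exactly when it satisfies the corresponding divisibility condition.

The first relation in Eq. (4) can be made two-sided only after two adjustments. The first concerns the order of optimization. If all replacement channels are free, as they are for non-Markovianity, then for each $\rho$ we may choose the one that prepares $\Lambda(t+\tau,0)\rho$. Hence $\mathrm{NM}_1$ vanishes identically, and the diameter cannot be dropped. We therefore require one free operation to serve for all initial states:
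$$\overline{\mathrm{NM}}_1=\min_{\Psi\in\mathcal F}\max_\rho D[\Lambda(t+\tau,0)\rho\|\Psi\Lambda(t,0)\rho].\tag{5}$$

The second adjustment is needed because P-I can vanish for a nonpositive step, such as a translation of the Bloch ball. Following Refs. [6,7], we allow unequal priors and an ancilla of dimension $k$, and use the relative backflow
$$B_k=\max_{X=X^\dagger\ne0}\frac{\|(\Lambda(t+\tau,0)\otimes\mathrm{id}_k)X\|_1}{\|(\Lambda(t,0)\otimes\mathrm{id}_k)X\|_1}-1.\tag{6}$$
Every Hermitian $X$ is a multiple of some $p\rho_1-(1-p)\rho_2$. Thus $B_k$ is the largest fractional gain of bias in any binary discrimination problem, and $\text{P-I}\le B_1\le B_2\le\cdots$.

By invertibility, $1+B_k$ is the largest factor by which $\Phi\otimes\mathrm{id}_k$ expands the trace norm of a Hermitian operator. Splitting that operator into positive and negative parts shows that the maximum is attained on a state. Therefore
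$$B_k=2\max_{\sigma}\mathrm{Tr}\big[(\Phi\otimes\mathrm{id}_k)\sigma\big]_-,\tag{7}$$
where $\sigma$ runs over all states. In particular, $B_k=0$ if and only if $\Phi$ is $k$-positive. We write $B_k(\Theta)$ for the same quantity evaluated on another map $\Theta$.

## III. Measures of resourcefulness and measures of indivisibility: Sharpening the connection

We first relate $\overline{\mathrm{NM}}_1$ to the backflow, then show that the dimension cannot be removed from this relation, and finally treat $\mathrm{NM}_2$.

### A. Optimal relationship between resourcefulness and P-indivisibility

We begin with a lower bound, valid for any resource. Let $\Psi$ attain the minimum in Eq. (5), and put $\sigma_i=\Lambda(t,0)\rho_i$. The triangle inequality and contractivity under $\Psi$ give
$$D[\Phi\sigma_1\|\Phi\sigma_2]\le D[\Psi\sigma_1\|\Psi\sigma_2]+2\overline{\mathrm{NM}}_1\le D[\sigma_1\|\sigma_2]+2\overline{\mathrm{NM}}_1.\tag{8}$$
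Hence $\text{P-I}\le2\overline{\mathrm{NM}}_1$, with no diameter term.

For the upper bound, let the resource be non-Markovianity and set $\nu=B_1/2$. We add white noise, as in structural physical approximations [17]. By Eq. (7), $\Phi\sigma\ge-\nu I$ for every state $\sigma$. The map
$$\Psi X=\frac{\Phi X+\nu\,(\mathrm{Tr}X)\,I}{1+d\nu}$$
is therefore positive and trace preserving. If $\sigma=\Lambda(t,0)\rho$, then $\Phi\sigma$ is a state, so
$$D[\Phi\sigma\|\Psi\sigma]=\frac{d\nu}{1+d\nu}\,D[\Phi\sigma\|I/d]\le\frac{(d-1)\nu}{1+d\nu}.\tag{9}$$
We arrive at the first relation,
$$\boxed{\ \tfrac12\,\text{P-I}\ \le\ \overline{\mathrm{NM}}_1\ \le\ \frac{(d-1)B_1}{2+dB_1}\ \le\ \frac{d-1}{2}\,B_1.\ }\tag{10}$$

To examine its sharpness, let $\mathcal D_\mu X=\mu X+(1-\mu)(\mathrm{Tr}X)I/d$. For a qubit with $\Lambda(t,0)=\mathcal D_\mu$ and $\Lambda(t+\tau,0)=\mathrm{id}$, we have $\text{P-I}=1-\mu$ and $B_1=1/\mu-1$. The first two inequalities are then equalities.

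We now show that the coefficient $(d-1)/2$ is optimal in every dimension. Choose distinct pure states $\psi_1,\dots,\psi_{d-1}$, each within trace distance $\theta$ of a pure state $\psi_0$. For small $\nu>0$, define $\Phi\sigma=\sum_{s=1}^df_s(\sigma)|s\rangle\langle s|$, where on states
$$f_s(\sigma)=\frac{1-\mathrm{Tr}\,\psi_s\sigma}{d-1}-\nu\quad(s<d),\qquad f_d=1-\sum_{s<d}f_s.\tag{11}$$
Here $f_d\ge0$, and $f_s\ge-\nu$ with equality at $\psi_s$. If $f_s$ and $f_{s'}$ were negative at the same state, we would have $\|\psi_s+\psi_{s'}\|>2-2(d-1)\nu$. This is impossible for small $\nu$, because the states are distinct. Hence $B_1=2\nu$.

Take $\Lambda(t,0)=\mathcal D_\mu$ with $\mu=1-d\nu$. For $s<d$ we have $f_s(\mathcal D_\mu\rho)\ge(1-\mu)/d-\nu=0$. Thus $\Lambda(t+\tau,0)=\Phi\mathcal D_\mu$ is a measurement channel, as required.

Let $\Psi$ be any positive trace-preserving map, and let $\delta$ be its worst-case error in Eq. (5). Define Hermitian operators $\Delta_s$ by $\mathrm{Tr}\,\Delta_s\sigma=\langle s|(\Psi-\Phi)\sigma|s\rangle$. Since $|\mathrm{Tr}\,\Delta_s\mathcal D_\mu\rho|\le\delta$ for all $\rho$, the spectrum of $\Delta_s$ lies in an interval of length $2\delta/\mu$. Consequently, for all states $\sigma,\sigma'$,
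$$|\mathrm{Tr}\,\Delta_s(\sigma-\sigma')|\le(2\delta/\mu)\,D[\sigma\|\sigma'].$$
Positivity of $\Psi$ gives $\mathrm{Tr}\,\Delta_s\psi_s\ge\nu$ for $s<d$. The state $\sigma_0=\mathcal D_\mu\psi_0$ lies within $\theta+d\nu$ of every $\psi_s$. It follows that
$$\delta\ge\sum_{s<d}\mathrm{Tr}\,\Delta_s\sigma_0\ge(d-1)\Big[\nu-\frac{2\delta(\theta+d\nu)}{\mu}\Big].$$
Solving for $\delta$, we obtain
$$\frac{\overline{\mathrm{NM}}_1}{B_1}\ge\frac{(d-1)/2}{1+2(d-1)(\theta+d\nu)/(1-d\nu)}.\tag{12}$$
The right-hand side tends to $(d-1)/2$ when $\nu\to0$ and then $\theta\to0$. Thus the coefficient in Eq. (10) cannot be lowered.

### B. Absence of a dimension-independent relationship with P-indivisibility

The last example has a small value of $\overline{\mathrm{NM}}_1$. It leaves room for a nonlinear bound, such as $\overline{\mathrm{NM}}_1\le C\sqrt{B_1}$, with $C$ independent of $d$. With a full-size ancilla, a dimension-independent bound does hold. Theorem 3 of Ref. [15] gives channels $\Lambda_\pm$ with $\Phi=(1+B_d/2)\Lambda_+-(B_d/2)\Lambda_-$, whence $\overline{\mathrm{NM}}_1\le B_d/2$.

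Our goal here is to rule out every such bound for an ancilla of fixed size. For every $k\ge1$ and $\varepsilon\in(0,1)$, we construct a finite-dimensional dynamics, invertible at all times, and times $t,\tau$ such that
$$\boxed{\ \sum_iB_k(\Lambda(u_{i+1},u_i))\le\varepsilon\ \text{ for all }0\le u_0<u_1<\cdots,\qquad\overline{\mathrm{NM}}_1\ge1-\varepsilon.\ }\tag{13}$$
The second inequality holds with all positive trace-preserving maps free, and hence for every resource.

The construction uses an almost positive "measurement" that reads many incompatible observables at once, each with bias $a$. Its failure of positivity is of order $a^3$ per copy, whereas its statistical signal is of order $a^2$ per copy. With a suitable number of copies, the total failure is negligible and the total signal is decisive.

*Step 1: An operator inequality.* Let $\Gamma$ be the group generated by $g_1,\dots,g_n$ with the sole relations $g_j^2=1$. On $\ell^2(\Gamma)$, let $\gamma_j$ be left multiplication by $g_j$. Let $P_j$ project onto the reduced words beginning with $g_j$, so that $Q=\sum_jP_j$ is a projector.

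We split $\gamma_j$ into a creation and an annihilation part, as in the proof of Haagerup's inequality [18]. The operators $\ell_j=P_j\gamma_j=\gamma_j(I-P_j)$ satisfy
$$\gamma_j=\ell_j+\ell_j^\dagger,\qquad \ell_j^2=0,\qquad\ell_j\ell_j^\dagger=P_j,\qquad\ell_i^\dagger\ell_j=\delta_{ij}(I-P_j).$$
For $s\in\{\pm1\}^n$, put $A=\sum_js_j\ell_j$ and $\gamma(s)=\sum_js_j\gamma_j=A+A^\dagger$. Since $A^\dagger A=nI-Q$, we have $\|\gamma(s)\|\le2\sqrt n$ and
$$\gamma(s)^2-nI=A^2+A^{\dagger2}+AA^\dagger-Q.$$

For $0<a<1$, define
$$M(s)=I+a\gamma(s)+a^2\big(\gamma(s)^2-nI\big).\tag{14}$$
With $C=A^2-Q/2$ and $V=I+aA+a^2C$, expansion gives
$$M(s)=VV^\dagger-a^3(AC^\dagger+CA^\dagger)-a^4CC^\dagger.$$
Since $AC^\dagger+CA^\dagger\le AA^\dagger+CC^\dagger$, we obtain
$$M(s)\ge-R(s),\qquad R(s)=a^3(AA^\dagger+2CC^\dagger)\ge0.\tag{15}$$

Let $\mathbb E$ denote the uniform average over $s$. Then $\mathbb E\,AA^\dagger=Q$. Moreover, $A^2=\sum_{i<j}s_is_j(\ell_i\ell_j+\ell_j\ell_i)$, so $\mathbb E A^2=0$ and
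$$\mathbb E\,A^2A^{\dagger2}=\sum_{i<j}(\ell_i\ell_j+\ell_j\ell_i)(\ell_i\ell_j+\ell_j\ell_i)^\dagger\le2\sum_{i\ne j}\ell_iP_j\ell_i^\dagger\le2Q.$$
Thus $\mathbb E\,CC^\dagger\le\frac94I$ and $\mathbb E R(s)\le6a^3I$. For any $\kappa$ and any $\kappa\times\kappa$ matrices $0\le h_s\le I$, Eq. (15) now yields
$$\mathbb E\,[M(s)\otimes h_s]\ge-\mathbb E\,[R(s)\otimes h_s]\ge-\mathbb E R(s)\otimes I\ge-6a^3I.\tag{16}$$

*Step 2: Passing to matrices.* We use the strong convergence theorem of Collins and Male [19, Theorem 1.4], which extends that of Haagerup and Thorbjørnsen [20]. In our setting it reads as follows. For even $m$, let $Z$ be a traceless $m\times m$ diagonal matrix with entries $\pm1$. Let $G_j=U_jZU_j^\dagger$, where $U_1,\dots,U_n$ are independent Haar unitaries. Then, almost surely, for every noncommutative polynomial $p$,
$$\|p(G)\|\to\|p(\gamma)\|,\qquad\tfrac1m\mathrm{Tr}\,p(G)\to\langle\varnothing|p(\gamma)|\varnothing\rangle\qquad(m\to\infty),\tag{17}$$
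where $\varnothing$ is the empty word. The limit is identified by noting that both the limiting $G_j$ and the $\gamma_j$ are freely independent Hermitian unitaries of zero trace. The convergence of norms also holds for polynomials with matrix coefficients of any fixed size [21, Proposition 7.3]. We fix a sequence of matrices with these properties.

Put $G(s)=\sum_js_jG_j$, and let $M_m(s)$ be given by Eq. (14) with $G(s)$ in place of $\gamma(s)$. Since $G_j^2=I$, we have $\mathbb E M_m(s)=I$. The map
$$\Theta X=2^{-n}\sum_s\mathrm{Tr}[M_m(s)X]\,|s\rangle\langle s|\tag{18}$$
therefore preserves trace and Hermiticity. For $b=\pm1$, define the states $\rho_{j,b}=(I+bG_j)/m$. Given $n$, $a$, and $\kappa$, the following hold for all sufficiently large $m$:

(i) $B_\kappa(\Theta)\le14a^3$.

(ii) $\|G(s)\|\le3\sqrt n$ for every $s$.

(iii) Each $\Theta\rho_{j,b}$ is a strictly positive probability distribution, under which $s_j$ has mean $ab$.

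For (i), the output of $\Theta\otimes\mathrm{id}_\kappa$ is block diagonal in $s$. Hence Eq. (7) gives
$$\tfrac12B_\kappa(\Theta)=\max_{0\le h_s\le I}\lambda_{\max}\big(-\mathbb E[M_m(s)\otimes h_s]\big).$$
For each fixed family $(h_s)$, this eigenvalue converges to the top of the spectrum of $-\mathbb E[M(s)\otimes h_s]$. To see this, add a large multiple of the identity and use convergence of norms. By Eq. (16), the limit is at most $6a^3$. The families $(h_s)$ form a compact set independent of $m$, and the eigenvalue is Lipschitz in $(h_s)$ uniformly in $m$. The convergence is therefore uniform, and the maximum is eventually at most $7a^3$.

Property (ii) follows from Eq. (17) and $\|\gamma(s)\|\le2\sqrt n$. For (iii), Eq. (17) gives $\mathrm{Tr}[M_m(s)\rho_{j,b}]\to1+abs_j>0$. Also $\mathbb E[s_jM_m(s)]=aG_j$ and $\mathrm{Tr}\,G_j\rho_{j,b}=b$, which gives the mean.

*Step 3: Many copies.* For an integer $L\ge2$, set
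$$a=L^{-2/5},\qquad n=9L^2.$$
Choose even dimensions $m_1,\dots,m_L$ in succession, so that the $i$th map $\Theta_i$ satisfies (i)–(iii) with $\kappa=k\,m_1\cdots m_{i-1}$. Let $\widetilde\Theta=\Theta_1\otimes\cdots\otimes\Theta_L$.

To apply $\widetilde\Theta\otimes\mathrm{id}_k$ to a Hermitian operator, apply $\Theta_L$ first, then $\Theta_{L-1}$, and so on. When $\Theta_i$ acts, the operator is already block diagonal in the outcomes of the sites $i+1,\dots,L$. Within each block, the spectator system has dimension $k\,m_1\cdots m_{i-1}$, so (i) applies. The trace norm thus grows by a factor of at most $1+14a^3$ at each site, and
$$B_k(\widetilde\Theta)\le(1+14a^3)^L-1\le\exp(14L^{-1/5})-1=:\beta_L.\tag{19}$$

*Step 4: A test that every positive map fails.* The test is of the random-access-code type [22]. For a label $x=(j_i,b_i)_{i=1}^L$, let $\rho_x=\bigotimes_i\rho_{j_i,b_i}$. Write the outcome of $\widetilde\Theta$ as $\mathbf s=(s^1,\dots,s^L)$, and define
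$$S_x=\Big\{\mathbf s:\ \sum_ib_i\,s^i_{j_i}\ge aL/2\Big\},\qquad\eta_L=e^{-a^2L/8}=\exp(-L^{1/5}/8).$$
By (iii), under $\widetilde\Theta\rho_x$ the terms of the sum are independent signs of mean $a$. Hoeffding's inequality [23] shows that $S_x$ has probability at least $1-\eta_L$.

Now let $O_{\mathbf s}\ge0$ be any operators with $\sum_{\mathbf s}O_{\mathbf s}\le I$. Averaging over uniformly random $x$ gives
$$\mathbb E_x\sum_{\mathbf s\in S_x}\mathrm{Tr}\,O_{\mathbf s}\rho_x=\sum_{\mathbf s}\mathrm{Tr}\,O_{\mathbf s}W_{\mathbf s},\qquad W_{\mathbf s}=\mathbb E_x\big[\mathbf 1(\mathbf s\in S_x)\,\rho_x\big].$$
For fixed $\mathbf s$, the signs $c_i=b_is^i_{j_i}$ are uniform, mutually independent, and independent of the indices $j_i$. Averaging first over those indices, we find
$$W_{\mathbf s}=\mathbb E_c\Big[\mathbf 1\Big(\sum_ic_i\ge aL/2\Big)\bigotimes_i\frac{I+c_iG^{(i)}(s^i)/n}{m_i}\Big]\le\eta_L\Big(1+\frac1L\Big)^L\frac{I}{m_1\cdots m_L}.$$
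Here $G^{(i)}$ refers to the matrices at site $i$, and we used (ii) and Hoeffding's inequality again. Since $(1+1/L)^L<3$, there is a label $x$ for which
$$\sum_{\mathbf s\in S_x}\mathrm{Tr}\,O_{\mathbf s}\rho_x\le3\eta_L.\tag{20}$$

*Step 5: The dynamics.* Take $\mathcal H=\mathcal H_{\rm lab}\oplus\mathcal H_{\rm in}\oplus\mathcal H_{\rm out}$. The first summand has basis $\{|x\rangle\}$, and the other two are the input and output spaces of $\widetilde\Theta$. Let $\Pi_{\rm lab}$ and $\Pi_{\rm in}$ project onto the first two summands, and fix a label $x_0$. Define
$$\begin{aligned}
\mathcal E_1X&=\sum_x\langle x|X|x\rangle\,|x\rangle\langle x|+\mathrm{Tr}[(I-\Pi_{\rm lab})X]\,|x_0\rangle\langle x_0|,\\
\mathcal E_2X&=\sum_x\langle x|X|x\rangle\,\rho_x+(I-\Pi_{\rm lab})X(I-\Pi_{\rm lab}),\\
\mathcal E_3X&=\widetilde\Theta(\Pi_{\rm in}X\Pi_{\rm in})+\sum_x\langle x|X|x\rangle\,|x\rangle\langle x|+\sum_{\mathbf s}\langle\mathbf s|X|\mathbf s\rangle\,|\mathbf s\rangle\langle\mathbf s|.
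\end{aligned}$$
All three maps are trace preserving and idempotent, so $e^{u(\mathcal E_i-\mathrm{id})}=e^{-u}\mathrm{id}+(1-e^{-u})\mathcal E_i$. The first two are channels. Since pinching does not increase the trace norm, Eq. (19) gives $B_k(\mathcal E_3)\le\beta_L$.

Run the generators $\mathcal E_1-\mathrm{id}$, $\mathcal E_2-\mathrm{id}$, and $\mathcal E_3-\mathrm{id}$ in this order, for durations $T$, $T$, and $\tau$, and then stop. Put $t=2T$. This dynamics is invertible at all times and is CP-divisible up to time $t$.

At later times it is a convex combination of $\Lambda(t,0)$ and $\mathcal E_3\Lambda(t,0)$, so we must check that the latter is a channel. Its outputs are diagonal, so it suffices that its effects be positive. The effect of an outcome $x$ is $\Lambda(t,0)^\dagger(|x\rangle\langle x|)\ge0$. As $T\to\infty$, the map $\Lambda(t,0)$ tends to $\mathcal E_2\mathcal E_1$, which sends every state to a mixture of the $\rho_x$. By (iii), the effect of each outcome $\mathbf s$ then has a positive definite limit. Hence the dynamics consists of channels when $T$ is large enough.

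The propagator over any time interval is a channel followed by $e^{-v}\mathrm{id}+(1-e^{-v})\mathcal E_3$, where $v$ is the length of the interval's overlap with $[t,t+\tau]$. Its value of $B_k$ is at most $v\beta_L$. The sum in Eq. (13) is therefore at most $\tau\beta_L$.

Finally, let $\Psi$ be any positive trace-preserving map on $\mathcal H$. Choose $x$ as in Eq. (20), with $O_{\mathbf s}=\Pi_{\rm in}\Psi^\dagger(|\mathbf s\rangle\langle\mathbf s|)\Pi_{\rm in}$. The initial state $|x\rangle\langle x|$ evolves by time $t$ into
$$e^{-T}|x\rangle\langle x|+(1-e^{-T})\rho_x.$$
If $\Psi$ is applied next, $S_x$ has probability at most $e^{-T}+3\eta_L$. Under the true dynamics, the state at time $t+\tau$ is a mixture containing $\widetilde\Theta\rho_x$ with weight $(1-e^{-T})(1-e^{-\tau})$. There $S_x$ has probability at least $1-e^{-T}-e^{-\tau}-\eta_L$. Hence
$$\overline{\mathrm{NM}}_1\ge1-e^{-\tau}-2e^{-T}-4\eta_L.\tag{21}$$
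Choose $\tau$ with $e^{-\tau}\le\varepsilon/3$. Then choose $L$ with $4\eta_L\le\varepsilon/3$ and $\tau\beta_L\le\varepsilon$. Lastly, choose $T$ large enough for complete positivity and for $2e^{-T}\le\varepsilon/3$. This proves Eq. (13).

Thus, no function $f$ with $f(B)\to0$ as $B\to0$ satisfies $\overline{\mathrm{NM}}_1\le f(B_k)$ in all dimensions. Since $\text{P-I}\le B_k$ on each interval, the BLP measure of the entire evolution is at most $\varepsilon$.

The evolution is nevertheless far from every P-divisible dynamics $\Lambda'$. Taking $\Psi=\Lambda'(t+\tau,t)$ in Eq. (5), the triangle inequality and contractivity give
$$\max_{u\in\{t,\,t+\tau\}}\max_\rho D[\Lambda(u,0)\rho\|\Lambda'(u,0)\rho]\ge\frac{1-\varepsilon}{2}.$$

### C. Optimal relationship between resourcefulness and CP-indivisibility

We now determine the extreme values of $\mathrm{NM}_2$ at a given CP-I. Write $J=J_\Phi=J_+-J_-$ and
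$$N=\mathrm{Tr}J_-=\tfrac12\text{CP-I}.$$
For every channel $\Psi$, we have $\|J-J_\Psi\|_1\ge\|J\|_1-1$. Hence $\mathrm{NM}_2\ge N$ for any resource. This is the finite-time form of the lower bound in Ref. [11].

For the upper bound, we discard $J_-$ and restore the correct marginal by a local filter. Such filters are a standard tool; see, e.g., Ref. [24]. Let $\omega=\mathrm{Tr}_SJ_-$, where $S$ is the output system. Then $\omega\ge0$, $\mathrm{Tr}\,\omega=N$, and $\mathrm{Tr}_SJ_+=I/d+\omega$. Define
$$K=(I+d\omega)^{-1/2},\qquad\hat J=(I\otimes K)J_+(I\otimes K).$$
Since $\hat J\ge0$ and $\mathrm{Tr}_S\hat J=I/d$, it is the Choi matrix of a channel $\hat\Phi$.

Let $|u\rangle$ purify $J_+$, and let $|v\rangle=K|u\rangle$, which purifies $\hat J$. Then
$$\langle u|u\rangle=1+N,\qquad\langle v|v\rangle=1,\qquad f:=\langle u|v\rangle=\tfrac1d\mathrm{Tr}\sqrt{I+d\omega}.$$
The operator $|u\rangle\langle u|-|v\rangle\langle v|$ has rank at most two. Its two relevant eigenvalues have sum $N$ and product $-(1+N-f^2)\le0$. Using $J\le J_+$ and monotonicity under the partial trace, we get
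$$D[J\|\hat J]\le\mathrm{Tr}(J_+-\hat J)_+\le\mathrm{Tr}\big(|u\rangle\langle u|-|v\rangle\langle v|\big)_+=\frac N2+\sqrt{\frac{N^2}4+1+N-f^2}.\tag{22}$$

The function $\sqrt{1+z}-1$ is concave and vanishes at zero, so it is subadditive. Applying this to the eigenvalues of $d\omega$ gives $f\ge(d-1+y)/d$, where $y=\sqrt{1+dN}$. Therefore
$$1+N-f^2\le\frac{d-1+y^2}{d}-\frac{(d-1+y)^2}{d^2}=\frac{(d-1)(y-1)^2}{d^2}.\tag{23}$$
For non-Markovianity, $\hat\Phi$ is free, and we obtain the second relation,
$$\boxed{\ N\ \le\ \mathrm{NM}_2\ \le\ F_d(N):=\frac N2+\sqrt{\frac{N^2}{4}+\frac{d-1}{d^2}\Big(\sqrt{1+dN}-1\Big)^2}.\ }\tag{24}$$

Both ends are attained for every $d$ and every $N>0$. For the lower end, take $\Phi X=(1+N)X-N\,UXU^\dagger$ with $U$ a traceless unitary. Its Choi matrix has negative part of trace $N$ and lies at distance $N$ from that of the identity channel. Since $\Phi$ is unital, $\Phi\mathcal D_\mu$ is a channel for small $\mu>0$, so $\Phi$ occurs as a step of a dynamics.

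For the upper end, take
$$\Phi X=EXE-(y^2-1)\langle1|X|1\rangle\,|2\rangle\langle2|,\qquad E=\mathrm{diag}(y,1,\dots,1).\tag{25}$$
This is the inverse of the channel that damps level 1 into level 2 with probability $1-y^{-2}$, so it also occurs as a step. Its Choi matrix is
$$J=|u\rangle\langle u|-N|21\rangle\langle21|,\qquad|u\rangle=(E\otimes I)|\phi^+\rangle.$$
Here $|v\rangle=|\phi^+\rangle$, and Eq. (23) is an equality. The largest eigenvalue of $|u\rangle\langle u|-|\phi^+\rangle\langle\phi^+|$ is therefore $F_d(N)$.

This operator is supported on the span of the vectors $|ii\rangle$ and has nonnegative entries in that basis. By the Perron-Frobenius theorem, it has a normalized top eigenvector $|\chi\rangle=\sum_i\chi_i|ii\rangle$ with all $\chi_i\ge0$. Any channel $\Psi$ satisfies $J_\Psi\ge0$ and $\langle ii|J_\Psi|ii\rangle\le1/d$. By the Cauchy-Schwarz inequality,
$$\langle\chi|J_\Psi|\chi\rangle\le\frac1d\Big(\sum_i\chi_i\Big)^2=|\langle\chi|\phi^+\rangle|^2.$$
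Since $\langle21|\chi\rangle=0$, we conclude that
$$D[J\|J_\Psi]\ge\langle\chi|J-J_\Psi|\chi\rangle\ge|\langle\chi|u\rangle|^2-|\langle\chi|\phi^+\rangle|^2=F_d(N).$$
Thus Eq. (24) is the best possible relation between the two measures.

Two simpler forms follow from $y-1\le dN/2$ and $(y-1)^2\le dN$:
$$\mathrm{NM}_2\le\frac{1+\sqrt d}{4}\,\text{CP-I},\qquad\mathrm{NM}_2\le\frac N2+\sqrt{\frac{N^2}4+N}.\tag{26}$$
The first is the limiting form of $F_d$ as $N\to0$, so its coefficient is optimal. The second is the limit of $F_d$ as $d\to\infty$, so it is the optimal dimension-independent bound. It is strictly below the value $N+1$ in Eq. (4), and it vanishes with $N$. In contrast with Sec. III B, a small CP-indivisibility does guarantee a small Choi distance in all dimensions.

For an arbitrary resource, the triangle inequality gives
$$|\mathrm{NM}_2(\Phi)-\mathrm{NM}_2(\hat\Phi)|\le F_d(N).$$
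The resourcefulness of a step therefore differs by at most $F_d(N)$ from that of the explicit channel $\hat\Phi$.

## IV. Validation of the relations in the Jaynes-Cummings model

We return to the example treated numerically in Ref. [10], a qubit in the resonant damped Jaynes-Cummings model [25] with coupling $\gamma_0=2$ and spectral width $\lambda=2$. The minimization in that work was restricted to a one-parameter Markovian family. We use the full free sets and proceed analytically.

In the interaction picture, the coherence is multiplied by
$$q(t)=e^{-t}(\cos t+\sin t),$$
and the excited population by $q(t)^2$. Let $q_1=|q(t)|\ne0$, $q_2=|q(t+\tau)|$, and $y=q_2/q_1$. If $y\le1$, the step is a channel and all the measures vanish.

If $y>1$, the step is the map of Eq. (25) with $d=2$, possibly followed by the unitary $\sigma_z$. That unitary does not affect CP-I or $\mathrm{NM}_2$. Hence
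$$\text{CP-I}=y^2-1,\qquad\mathrm{NM}_2=\frac{y-1}{4}\Big[y+1+\sqrt{(y+1)^2+4}\Big].\tag{27}$$
The model thus saturates the upper bound in Eq. (24) throughout every revival. For a short step, $\mathrm{NM}_2\simeq\frac{1+\sqrt2}{4}\text{CP-I}$, whereas the bound in Eq. (4) stays above 1.

For the first relation, again with $y>1$, the two eigenstates of $\sigma_x$ give $\text{P-I}\ge q_2-q_1$. As the free operation, take the identity, or conjugation by $\sigma_z$ if $q$ has changed sign. For an initial state with excited population $p$, the error is at most
$$(q_2-q_1)\sqrt{(q_1+q_2)^2p^2+p(1-p)}\le\frac{q_2-q_1}{2\sqrt{1-(q_1+q_2)^2}}.$$
A revival requires $t+\tau>3\pi/4$, and beyond that time $|q|\le e^{-\pi}$. Therefore $q_1+q_2\le2e^{-\pi}$, and
$$\tfrac12\,\text{P-I}\le\overline{\mathrm{NM}}_1\le\frac{\text{P-I}}{2\sqrt{1-4e^{-2\pi}}}<0.502\,\text{P-I}.\tag{28}$$
The lower bound in Eq. (10) is thus accurate to within half a percent in this model.

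## V. Conclusions

We have determined how strongly the indivisibility of a step constrains its distance from the free operations of non-Markovianity. For complete positivity, the optimal bound is an explicit function of CP-indivisibility and the dimension, attained by reversed amplitude damping. For positivity, the distance is bounded by the relative backflow with the optimal coefficient $(d-1)/2$. This required exchanging the order of optimization in $\mathrm{NM}_1$ and allowing unequal priors in the backflow.

The dependence on dimension in the second case cannot be avoided. A dynamics can show almost no backflow, even with an ancilla of any prescribed size, and still be far from every P-divisible evolution. A small BLP measure therefore does not by itself certify that a large system is approximately Markovian.

Our construction gives no explicit bound on the dimension needed in Eq. (13). By Eq. (10), it must be at least of order $1/\varepsilon$. Whether a dimension polynomial in $1/\varepsilon$ suffices remains open.
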